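\documentclass[11pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\def\reals{{\mathbb R}}
\def\eps{{\varepsilon}}
\def\bd{{\partial}}
\def\X{{\cal X}}
\def\U{{\cal U}}
\DeclareMathOperator{\Zone}{Zone}
\DeclareMathOperator{\rim}{rim}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On Ray Shooting for Curved Objects in 3-Space\\ and Related Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study three problems on $n$ semi-algebraic objects of constant complexity in $\reals^3$:
(i) ray shooting along straight or curved rays, (ii) testing two connected bodies for
collision, and (iii) deciding whether any two of the objects intersect. The objects need not
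be flat or convex, and their degree affects only the constants in our bounds.

For ray shooting we obtain $O(n^{3/2+\eps})$ storage and expected preprocessing, and
$O(n^{1/2+\eps})$ query time, for any $\eps>0$. These are the bounds that Ezra and Sharir
obtained for straight rays and triangles, and asked to extend to curved ones. The objects may
intersect arbitrarily, provided that the rays start in a prescribed cell, or zone, of their
arrangement. For disjoint objects, and for curved meshes, the rays may start anywhere in free
space. We also obtain a tradeoff between storage and query time, in any fixed dimension.
Problems (ii) and (iii) are solved in $O(n^{3/2+\eps})$ expected time. The earlier exponents
for general shapes deteriorate with the number of parameters that describe an object.

The main new ingredient is a property of polynomial partitions. A surface can cross $D^2$
cells of a partition of degree $D$. We show that, as far as one zone of the arrangement is
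concerned, an average surface matters in only $O(D)$ of them, as if it were a curve.
\end{abstract}

\section{Introduction}

Let $\X$ be a collection of $n$ compact semi-algebraic sets in $\reals^3$, each of constant
complexity. We call them \emph{objects}. Typical examples are spline patches, tori, and solids
bounded by algebraic surfaces of constant degree. We address the following problems.
\begin{description}
\item[(i)] \emph{Ray shooting amid curved objects.} Preprocess $\X$ so as to find quickly the
first object hit by a query ray. The ray may be any directed semi-algebraic arc of constant
complexity.
\item[(ii)] \emph{Collision of two bodies.} Given two connected bodies, each the union of a
collection of objects, decide whether they meet.
\item[(iii)] \emph{Detecting an intersection.} Decide whether the objects of $\X$ are pairwise
disjoint.
\end{description}

\paragraph{Background.}
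We write $O^*(\cdot)$ to hide a factor $n^\eps$, for an arbitrarily small $\eps>0$. The classical
approach to these problems maps objects and queries to points of parametric spaces, and
applies range searching there. For straight rays and triangles it gives query time
$O^*(n/s^{1/4})$ with storage $s$~\cite{Pel}. Ezra and Sharir~\cite{ES} improved this by
applying Guth's polynomial partition~\cite{Guth} to the triangle edges in $\reals^3$ itself.
Their structure has size $O^*(n^{3/2})$ and query time $O^*(n^{1/2})$. They asked whether
similar bounds are possible when the objects are not flat, or the rays are not straight.

Agarwal, Aronov, Ezra, Katz and Sharir~\cite{AAEKS} took up this question. They answer queries
with algebraic arcs amid \emph{flat} objects in $O^*(n^{2/3})$ time, with $O^*(n^{4/3})$ storage.
With $O^*(n^{3/2})$ storage, their query time is $O^*(n^{3/5})$ for circular arcs amid flat
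objects, and $O^*(n^{27/40})$ for segments amid spherical caps. For general shapes, the best
method that we are aware of is still range searching. If objects and rays have $t_o$ and $t_q$
parameters, respectively, then with $O^*(n^{3/2})$ storage the exponent of the query time is
\[
\Bigl(1-\frac1{t_o}\Bigr)\Bigl(1-\frac1{2(t_q-1)}\Bigr),
\]
and problems (ii) and (iii) take $O^*(n^{2-2/(t_o+1)})$ time; see~\cite{AAEKS}. Both bounds tend
to the trivial ones as the shapes get more complicated. Better bounds are known in special
cases, such as straight rays amid balls~\cite{ShSh}, or amid curves in the plane~\cite{CCZ}.

The difficulty is as follows. In a cell of the partition, the method of~\cite{ES} recurses
only on the triangles that have an edge in the cell. The other triangles behave like planes,
which have three parameters. A curved patch with no edge in the cell still has all the
parameters of its supporting surface, and a ray can graze it anywhere.

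\paragraph{Our results.}
Let $H$ be a fixed semi-algebraic set of constant complexity and of dimension at most two. The
\emph{zone} of $H$ is the union of the connected components of the complement of $\bigcup\X$
that meet $H$. For example, $H$ may be the position of a camera. A ray that leaves the camera
stays in the zone of $H$ through any number of reflections.

In Section~\ref{sec:shoot} we show that rays that start in the zone can be traced in
$O^*(n^{1/2})$ time, with $O^*(n^{3/2})$ storage and expected preprocessing. Nothing is assumed
about the shapes of the objects and rays, beyond constant complexity, or about the way in which
the objects intersect. More generally, in $\reals^d$, for any $\sqrt n\le q\le n$, we obtain
\[
\text{query time } O^*(q) \qquad\text{with storage}\qquad O^*\bigl(n^{d-1}/q^{d-2}\bigr).
\]
For $q=\sqrt n$ the storage is $O^*(n^{d/2})$. For $d=4$ these are the bounds of~\cite{ES4} for
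segments amid tetrahedra.

In Section~\ref{sec:other} we remove the restriction on the origin when the objects are pairwise
disjoint, or form a mesh. We then solve problems (ii) and (iii) in $O^*(n^{3/2})$ expected time,
with no further assumptions. We also observe that the exponent $3/2$ for $n$ ray-shooting
queries cannot be lowered without a faster algorithm for Hopcroft's problem in three dimensions.

One case of the question in~\cite{ES} remains open. When the objects intersect, our structure
does not handle rays whose origin is sealed off from $H$. The structures of~\cite{ES,AAEKS}, for
their more special objects, have no such restriction.

Here is the idea. Cut the cells of a partition of degree $D$ into topological balls. A surface
with no edge in a ball separates it, and matters there only if it does not hide behind another
surface. Suppose that many surfaces are exposed in the same cells. We show that one can then
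deform a surface so that, in each of these cells, it advances at some points and retreats at
others. Hence the curve on which its normal velocity vanishes, the classical
\emph{characteristic} of the family, visits all these cells. But a curve of constant degree
visits only $O(D)$ cells.

The scarcity of exposed surfaces is in the spirit of the near-quadratic bound of Halperin and
Sharir~\cite{HS} for a single cell, although we do not use that bound. The recursion on a
partition of constant degree comes from~\cite{ES}. The combination of duality and
$\eps$-nets in Section~\ref{sec:scheme} follows Alon and Kleitman~\cite{AK}.

\section{Ray shooting amid curved objects}\label{sec:shoot}

\paragraph{Preliminaries.}
Fix $d\ge2$ and $0<\eps\le1/2$. For the sake of an induction we work in a cube $B=[0,1]^e$, where
$0\le e\le d$; in the applications $e=d$, and $B$ is a bounding box to which the rays are clipped.
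A set has \emph{complexity at most $b$} if it is a Boolean combination of at most $b$ polynomial
inequalities of degree at most $b$. An \emph{object} is a closed subset of $B$ of complexity at
most $b$, for a fixed $b$. We identify an object with its vector of coefficients, so we can speak
of semi-algebraic sets of objects. We call such sets \emph{lists}. Collections of objects may have
repetitions. No general position is assumed.

A quantity is \emph{bounded} if it has an upper bound that depends only on the constants
chosen so far, and not on the input. We use freely the standard facts of semi-algebraic
geometry~\cite{BPR,vdD}. Sets defined by first-order formulas, connected components, smooth
stratifications and triangulations all have bounded complexity, uniformly in families.
Semi-algebraic choice functions exist. The \emph{frontier} $\overline A\setminus A$ of a nonempty
set $A$ has smaller dimension than $A$. As in~\cite{ES,AAEKS}, we use the real RAM in which
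operations on sets of bounded complexity take constant time.

The \emph{cells} of a nonzero polynomial $f$ are the components of $\reals^e\setminus Z(f)$. We need
three facts, for $e\ge1$, whose constants do not depend on $D$.
\begin{description}
\item[(P1)] A set of dimension at most $k$ and of bounded complexity meets $O(D^k)$ cells of a
polynomial of degree at most $D$~\cite{BB}. A set of negative dimension is empty.
\item[(P2)] Given finitely many weighted sets of dimension at most $k<e$ and of bounded complexity,
there is a nonzero polynomial of degree at most $D$, each of whose cells meets at most an
$O(D^{k-e})$ fraction of the total weight~\cite{GK,Guth}.
\item[(P3)] A semi-algebraic family of ranges of bounded complexity has bounded VC-dimension. Hence
every finite collection has $\eta$-nets and $\eta$-approximations, of size bounded in terms of
$\eta$, and a random sample is one with probability at least $0.9$~\cite{Mat}.
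\end{description}

Fix a set $H\subseteq B$ of complexity at most $b$ and dimension at most $d-1$. For a finite
collection $R$ of objects, $\Zone(R)$ is the union of the components of $B\setminus\bigcup R$ that
meet $H$. Adding objects to $R$ can only shrink its zone.

\paragraph{Schemes.}
One step of our recursion is described by the following structure. We define it for two
collections $\X^1,\X^2$ of objects, called \emph{colors}, because Section~\ref{sec:other} needs both.
For ray shooting $\X^2$ is empty.

A \emph{$\theta$-scheme} consists of subcollections $R^c\subseteq\X^c$ of \emph{guards}, for $c=1,2$,
and of three disjoint finite index sets $I$, $A^1$, $A^2$. Each index $i$ has a semi-algebraic
\emph{region} $G_i\subseteq B$ and a \emph{weight} $\lambda_i\in(0,1)$. Each $i\in I\cup A^c$ has a
list $L_i^c$. We require the following, for $c=1,2$.
\begin{description}
\item[(S1)] For each $z\in B$ there is an $i\in I$, the same for both colors, with $z\in G_i$ and
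with the following property. If $z\in\Zone(R^c)$, then every object that contains $z$ belongs to
$L_i^c$, or to $L_j^c$ for some $j\in A^c$ with $z\in G_j$.
\item[(S2)] $\sum_{i\in I}\lambda_i^{d/2+\eps}\le\theta$ and $\sum_{j\in A^c}\lambda_j^{d-1+\eps}\le\theta$.
\item[(S3)] For every $Y\subseteq B$ of complexity at most $b$,
\[
\sum_{i\in I:\,G_i\cap Y\ne\emptyset}\lambda_i^{1/2+\eps}\le\theta\quad\text{if }\dim Y\le1,\qquad
\sum_{j\in A^c:\,G_j\cap Y\ne\emptyset}\lambda_j^{\eps}\le\theta\quad\text{if }Y\cap\textstyle\bigcup R^c=\emptyset .
\]
\item[(S4)] $|\X^c\cap L_i^c|\le\lambda_i|\X^c|$ for each $i\in I\cup A^c$.
\end{description}
Note that (S1) refers to all objects, not only to those of the input. A scheme is \emph{bounded}
if its numbers of guards and indices, and the complexities of its regions and lists, are bounded,
and its weights come from a finite set that does not depend on the input.

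\begin{proposition}\label{prop:scheme}
For every $\theta>0$, any two collections $\X^1,\X^2$ have a bounded $\theta$-scheme. It can be
computed in $O(|\X^1|+|\X^2|)$ expected time.
\end{proposition}

The proof occupies Sections~\ref{sec:nested}--\ref{sec:scheme}. We first derive the data
structure. From here on, the algorithms use $e=d$ and $\theta=2^{-d-2}$, so (S2) implies that all
weights are smaller than $1/2$.

\paragraph{The algorithm.}
A node of the structure has a collection $\X$ and two real parameters $n,q$, with $|\X|\le n$ and
$q\ge\sqrt n$. If $n\le q$, the node is a leaf, and it stores $\X$. Otherwise it stores a scheme for
$\X$ (we drop the superscript $1$), and has a child for each $i\in I\cup A$, with the collection
$\X\cap L_i$. The parameters of this child are
\[
(\lambda_in,\ \lambda_i^{1/2}q)\quad\text{if }i\in I,\qquad\qquad(\lambda_in,\ q)\quad\text{if }i\in A .
\]
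Both invariants are preserved. The ratio $n/q$ drops by a constant factor at each level, so the
recursion ends.

\paragraph{Answering a query.}
A \emph{ray} is a continuous semi-algebraic map $\gamma:(0,1]\to B$ of constant complexity. We take
$b$ large enough to bound the complexity of all its subarcs. The ray \emph{starts in the zone} if
$\gamma(t)\in\Zone(\X)$ for all small $t>0$. This allows the origin itself to lie on an object.

At a leaf we test all the objects. At an inner node we find the first hit of $\gamma$ with a guard,
and let $Y$ be the part of $\gamma$ strictly before it (all of $\gamma$ if there is no such hit). We
query, with $\gamma$, each child whose region meets $Y$. We return the earliest of all the hits found.

The ray starts in the zone of every subcollection of $\X$. In particular, since $Y$ is connected
and avoids the guards, $Y\subseteq\Zone(R)$. Suppose that $\gamma$ first meets $\bigcup\X$ at a point $z$
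of an object $X$. Either $z$ lies on a guard, and we have found it, or $z\in Y$. In the latter case,
(S1) says that $X$ belongs to a child that we query. Correctness follows by induction.

\paragraph{Analysis.}
We claim that, for a suitable constant $a$, the subtree of an inner node has size and expected
construction time at most $an^{d-1+\eps}/q^{d-2}$, and query time at most $aqn^\eps$. An inner node has
$n>q>1$. Together with its leaf children, it takes $O(n)$ space and expected time, and $O(q)$ time
per query. By induction and (S2), the other children have total size and construction time at most
\[
a\,\frac{n^{d-1+\eps}}{q^{d-2}}\Bigl(\sum_{i\in I}\lambda_i^{d/2+\eps}+\sum_{j\in A}\lambda_j^{d-1+\eps}\Bigr)
\le 2\theta a\,\frac{n^{d-1+\eps}}{q^{d-2}} .
\]
In the same way, (S3) bounds the time that a query spends in them by $2\theta aqn^\eps$. Since
$2\theta<1/2$, the claim follows. We have thus shown:

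\begin{theorem}\label{thm:main}
Let $\X$ be a collection of $n$ closed semi-algebraic sets of constant complexity in a box in
$\reals^d$, $d\ge2$, and let $H$ be a semi-algebraic set in the box, of constant complexity and of
dimension at most $d-1$. For any $\eps>0$ and $\sqrt n\le q\le n$, one can build a structure of size
$O(n^{d-1+\eps}/q^{d-2})$, in expected time of the same order, that finds in $O(qn^\eps)$ time the
first object hit by any ray of constant complexity that starts in the zone of $H$. In particular, in
$\reals^3$, storage $O(n^{3/2+\eps})$ gives query time $O(n^{1/2+\eps})$.
\end{theorem}

\subsection{Surfaces that are not nested}\label{sec:nested}

The goal of this subsection is Lemma~\ref{lem:key}, which is the heart of the paper. It passes from
a finite sequence of surfaces to a continuous family, by means of the following lemma.

For $x,y\in\reals^\nu$, write $x<y$ if $x_j<y_j$ for all $j$. A \emph{chain} is a set that is totally
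ordered by $<$. An \emph{ascending arc} is a continuous semi-algebraic map from an interval to
$\reals^\nu$, all of whose coordinates are strictly increasing. On a suitable subinterval it is smooth,
and all its coordinates have positive derivatives.

\begin{lemma}\label{lem:chain}
If a semi-algebraic set $A\subseteq\reals^\nu$ contains no ascending arc, then the size of every chain in
$A$ is bounded in terms of $\nu$ and the complexity of $A$.
\end{lemma}

\begin{proof}
We first show that $\overline A$ contains no ascending arc either. Suppose that $g:[0,1]\to\overline A$
is one. Choose $w_\delta(t)\in A$ within distance $\delta$ of $g(t)$, semi-algebraically in $(\delta,t)$.
There is an $M$, independent of $\delta$, such that $[0,1]$ splits into at most $M$ intervals, in whose
interiors each coordinate of $w_\delta$ is continuous, and is constant or strictly monotone. One of
them has length at least $1/M$. Over any interval of length $1/(2M)$, each coordinate of $g$ grows by
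at least some fixed positive amount. Hence, for small $\delta$, a piece of $w_\delta$ is an ascending
arc in $A$, a contradiction.

We now use induction on $\nu$. For $\nu=1$ the set $A$ is finite, and has bounded size. For $\nu>1$,
stratify $A$; we may assume that it is a smooth manifold. No tangent vector of $A$ has all its
coordinates positive, as it would be tangent to an ascending arc. By separation from the open
positive orthant, at each point $A$ has a nonzero normal vector with nonnegative coordinates.

Let $A_j$ be the set of points at which there is such a normal whose $j$-th coordinate is zero.
Project $A_j$ by omitting the $j$-th coordinate. The image contains no ascending arc. Indeed, a piece
of such an arc would lift to a smooth arc in $A_j$, whose tangent vector has a positive scalar product
with that normal. Chains project injectively to chains, so the chains in $A_j$ are bounded, by induction.

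Put $A^*=A\setminus\bigcup_jA_j$. If the normal space at a point has dimension at least two, and
contains a positive vector, then it also contains a nonzero vector on the boundary of the orthant.
Hence $A^*$ is empty unless $A$ is a hypersurface. This proves the lemma for all sets of dimension at
most $\nu-2$. If $A$ is a hypersurface, then $A^*$ is its relatively open subset on which there is a
positive normal. The frontier $E$ of $A^*$ has dimension at most $\nu-2$, and lies in $\overline A$.
So the chains in $E$ have size at most some bounded $k$.

Let $\ell$ bound the number of components of $A^*\cap Q$, over all open axis-parallel boxes $Q$. Suppose
that $A^*$ contains a chain $x_0<x_1<\cdots<x_{(k+1)(\ell+2)}$. Consider the $k+1$ open boxes with
opposite corners $x_{i(\ell+2)}$ and $x_{(i+1)(\ell+2)}$, for $0\le i\le k$. Points taken from distinct
boxes form a chain, so one of the boxes, $Q$, misses $E$. It contains $\ell+1$ of the points $x_i$, so
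two of them, $x<y$, lie in the same component $S$ of $A^*\cap Q$.

Now $S$ is a connected smooth hypersurface that is closed in $Q$. By the Jordan--Brouwer theorem it
separates $Q$ into two sides, and its positive normal always points to the same side. The segment
$xy$ meets $S$ at least twice, and every time it crosses $S$ transversally into that side. This is
impossible.
\end{proof}

Next we encode disjoint sets by numbers. For a bounded open semi-algebraic set $C\subset\reals^e$ and
for $p\in\reals^k$, $0\le k<e$, put
\[
C[p]=\{t\in\reals\mid (p,t,y)\in C\text{ for some }y\in\reals^{e-k-1}\}.
\]
This is a finite union of open intervals. If it is nonempty, let $[v_p(C),u_p(C)]$ be the leftmost
component of its closure.

\begin{lemma}\label{lem:coord}
Given $K$ pairwise disjoint nonempty sets $C$ as above, there are $k$ and $p\in\reals^k$ such that, for
at least $K^{1/2^e}$ of the sets, the intervals $(v_p(C),u_p(C))$ are defined and pairwise disjoint.
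\end{lemma}

\begin{proof}
Start with $k=0$. Among $K'$ open intervals, either at least $\sqrt{K'}$ are pairwise disjoint, or at
least $\sqrt{K'}$ have a common subinterval. In the first case we stop. In the second, all but finitely
many points $t$ of the subinterval lie in all the corresponding sets $C[p]$. We keep only these sets,
append such a $t$ to $p$, and repeat. When $k=e-1$, two of the intervals cannot overlap, because the
sets are disjoint.
\end{proof}

Let $\sigma\subseteq B$ be an open semi-algebraic set homeomorphic to $\reals^e$. A polynomial $F$ is
\emph{regular in $\sigma$} if $\nabla F\ne0$ on $Z(F)\cap\sigma$. In this case we call each component $P$
of $Z(F)\cap\sigma$ a \emph{piece} of $F$. By the Jordan--Brouwer theorem, $\sigma\setminus P$ has two
components, the \emph{sides} of $P$. Each has $P$ as its boundary in $\sigma$, and $\nabla F$ points to the
same side along all of $P$.

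For polynomials $F\ne0$ and $G$, let $\chi(F,G)$ be the frontier of $Z(F)\setminus Z(G)$. It has dimension
at most $e-2$, and its complexity is bounded in terms of the degrees. By connectedness,
\begin{equation}\label{eq:chi}
\text{if a piece $P$ of $F$ misses $\chi(F,G)$, then $G$ has a constant sign ($+$, $-$ or $0$) on $P$.}
\end{equation}

\begin{lemma}\label{lem:key}
For all $e\ge1$ and $\delta$ there is a constant $C_0$, and for all $D$ and $b'$ there is a
$K=K(e,\delta,D,b')$, such that the following holds. Let $\sigma_1,\ldots,\sigma_J$ be sets as above, of
complexity at most $b'$, that lie in distinct cells of a polynomial of degree at most $D$. Let
$F_1,\ldots,F_K$ be polynomials of degree at most $\delta$, each regular in every $\sigma_j$. Let $P_{ij}$
be a piece of $F_i$ in $\sigma_j$, and let $C_{ij}$ be one of its sides. Suppose that, for each $j$ and
each $i\ne i'$, either
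\begin{description}
\item[(a)] $P_{ij}$ and $P_{i'j}$ are distinct and intersect, or
\item[(b)] $C_{ij}$ and $C_{i'j}$ are disjoint.
\end{description}
Then $J\le C_0D^{e-2}$.
\end{lemma}

It is essential that $C_0$ depends on neither $D$ nor $b'$.

\begin{proof}
We have $J=O(D^e)$, which is bounded. By Ramsey's theorem we may pass to a subsequence of the $F_i$,
still as long as we wish, so that for each $j$ one of (a), (b) holds for all pairs. Let $J_a$ and $J_b$
be the two resulting sets of indices $j$. By (P1), it suffices to find three sets of the form
$\chi(F,G)$, with $F$ and $G$ of degree at most $\delta$, whose union meets every $\sigma_j$.

Let $j\in J_a$. If $F_2$ vanishes on all of $P_{1j}$, then $P_{1j}\subseteq P_{2j}$, and symmetrically. The
two pieces are distinct, so one of the two polynomials vanishes at some but not all points of the piece
of the other. By (\ref{eq:chi}), $\chi(F_1,F_2)\cup\chi(F_2,F_1)$ meets $\sigma_j$.

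Assume that $J_b$ is nonempty. For each $j\in J_b$ in turn, apply Lemma~\ref{lem:coord} to the sets
$C_{ij}$, and then the Erd\H{o}s--Szekeres theorem. We get points $p_j$, signs $\omega_j=\pm1$, and a long
subsequence along which both $\omega_jv_{p_j}(C_{ij})$ and $\omega_ju_{p_j}(C_{ij})$ are strictly
increasing in $i$, for all $j\in J_b$.

Let $\Pi$ be the set of tuples $s=(F,(x_j,\kappa_j)_{j\in J_b})$ of the following kind. The polynomial $F$
has degree at most $\delta$ and is regular in each $\sigma_j$, $j\in J_b$; the point $x_j$ lies in
$Z(F)\cap\sigma_j$; and $\kappa_j=\pm1$. Let $P_j(s)$ be the piece that contains $x_j$, and let $C_j(s)$ be
its side to which $\kappa_j\nabla F$ points. We keep in $\Pi$ only the tuples for which all the sets
$C_j(s)[p_j]$ are nonempty. The map
\[
\Phi(s)=\bigl(\omega_jv_{p_j}(C_j(s)),\ \omega_ju_{p_j}(C_j(s))\bigr)_{j\in J_b}
\]
is semi-algebraic, and its complexity is bounded in terms of $e,\delta,D,b'$. Our subsequence yields a
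chain in $\Phi(\Pi)$. So, if $K$ is large enough, Lemma~\ref{lem:chain} gives an ascending arc in
$\Phi(\Pi)$. We lift a piece of it to a smooth semi-algebraic path $s(t)$ in $\Pi$, where $t$ ranges over
an open interval $T$. Write $F_t$, $P_j(t)$ and $C_j(t)$ for the data along the path, and
$\dot F_t=\bd F_t/\bd t$. The polynomial $\dot F_t$ has degree at most $\delta$, no matter how complicated
the path is.

Shrink $T$ so that the following hold for each $j\in J_b$. First, by Hardt's triviality theorem, the
families $Z(F_t)\cap\sigma_j$, $P_j(t)$ and $C_j(t)$ are simultaneously trivial in $\sigma_j\times T$. Thus
${\bf P}=\{(x,t)\mid x\in P_j(t)\}$ is a component of the smooth hypersurface $F_t(x)=0$ in
$\sigma_j\times T$, and ${\bf C}=\{(x,t)\mid x\in C_j(t)\}$ is a component of the complement of ${\bf P}$.
Near ${\bf P}$, the set ${\bf C}$ is given by $\kappa_jF_t(x)>0$. Second, using (\ref{eq:chi}), either
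$\chi(F_t,\dot F_t)$ meets $P_j(t)$ for all $t\in T$, or $\dot F_t(x)$ has a constant sign on ${\bf P}$.

We claim that the latter is impossible. If $\kappa_j\dot F>0$ on ${\bf P}$, then each line
$\{x\}\times T$ crosses ${\bf P}$ only transversally, into ${\bf C}$. So $C_j(t)$ increases with $t$, under
inclusion. If $\kappa_j\dot F<0$, it decreases. If $\dot F=0$ on ${\bf P}$, then $\bd/\bd t$ is tangent to
the closed submanifold ${\bf P}$, so each such line lies in ${\bf P}$ or misses it, and $C_j(t)$ is constant.
In all cases $C_j(t)$ is monotone.

On the other hand, after reversing $t$ if $\omega_j=-1$, both $v(t)=v_{p_j}(C_j(t))$ and
$u(t)=u_{p_j}(C_j(t))$ are continuous and strictly increasing. Since $v(t)$ is the infimum of
$C_j(t)[p_j]$, the sets $C_j(t)$ cannot be increasing. If they are decreasing, then the closure of
$C_j(t)[p_j]$ contains $u(t')$ for all $t'>t$. It thus contains an interval that extends $[v(t),u(t)]$ to
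the right, contrary to the definition of $u(t)$. This proves the claim.

Hence, for any $t\in T$, the single set $\chi(F_t,\dot F_t)$ meets $\sigma_j$ for all $j\in J_b$.
\end{proof}

\subsection{The objects that reach the zone}\label{sec:reach}

In this subsection we fix a polynomial and one color. We show that, apart from some very short lists, an
average object has to be kept in only $O(D^{e-2})$ cells. The short lists come from the following
routine consequence of (P2). An object \emph{crosses} a set if it meets it but does not contain it.

\begin{lemma}\label{lem:anchor}
Let $H'\subseteq B$ have bounded complexity and dimension at most $d-1$, let $\X$ be a collection of $n$
objects, and let $\mu>0$. Then $H'$ can be partitioned into a bounded number of connected sets $\Delta$ of
bounded complexity, with weights $\lambda_\Delta\in(0,\mu]$ from a fixed finite set, so that
$\sum_\Delta\lambda_\Delta^{d-1+\eps}\le\mu$, and each $\Delta$ is crossed by at most $\lambda_\Delta n$ objects.
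\end{lemma}

\begin{proof}
We use induction on $\dim H'$. The set $H'$ splits into a bounded number of parts, each
semi-algebraically homeomorphic to some $\reals^k$, $k\le d-1$. After decreasing $\mu$, we may treat each
part separately, and identify it with $\reals^k$. A point is not crossed by any object, so assume that
$k\ge1$. Apply (P2) to the boundaries of the objects in $\reals^k$. For any $r$ we get $O(r^k)$ cells, each
crossed by at most $n/r$ objects, and we give them weight $1/r$. They contribute $O(r^{-\eps})$ to the sum,
which is at most $\mu/2$ for a large constant $r\ge1/\mu$. The zero set is handled by induction, with $\mu/2$.
\end{proof}

\begin{lemma}\label{lem:fixed}
Let $e\ge1$, let $f\ne0$ have degree at most $D$, and fix a semi-algebraic triangulation of $B$, of bounded
complexity, that is compatible with $Z(f)$. Let $\X$ be a collection of $n$ objects, and let $\theta'>0$.
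There are guards $R\subseteq\X$, a list $L_\tau$ for each cell $\tau$ of $f$, and a family of regions
$G_\Delta$ with lists $L_\Delta$ and weights $\lambda_\Delta$, all bounded, with the following properties.
\begin{description}
\item[(a)] If $z\in\Zone(R)$ lies in an open $e$-simplex contained in $\tau$, then every object that contains
$z$ belongs to $L_\tau$, or to some $L_\Delta$ with $z\in G_\Delta$.
\item[(b)] We have $|\X\cap L_\Delta|\le\lambda_\Delta n$ and $\sum_\Delta\lambda_\Delta^{d-1+\eps}\le\theta'$. If
$Y$ has complexity at most $b$ and avoids the guards, then the sum of $\lambda_\Delta^\eps$, over the regions
that meet $Y$, is at most $\theta'$.
\item[(c)] $\sum_\tau|\X\cap L_\tau|\le C_1D^{e-2}n$, where $C_1$ depends only on $b$ and $e$.
\end{description}
\end{lemma}

\begin{proof}
Throughout the proof $\sigma$ denotes an open $e$-simplex of the triangulation. It lies in one cell of $f$.

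\smallskip\noindent\emph{Anchors.}
Let $H'$ be the union of $H$ and of all the simplices of dimension less than $e$. Apply
Lemma~\ref{lem:anchor}, with a small $\mu$ to be fixed below, to the part of $H'$ in each open simplex of
each dimension. We call the resulting sets $\Delta$ \emph{anchors}. An anchor that meets $\overline\sigma$ is
contained in it. If an anchor is contained in some object of $\X$, we make one such object a guard, and
discard the anchor. For each remaining anchor, let $L_\Delta$ consist of all the objects that meet it. Then
$|\X\cap L_\Delta|\le\lambda_\Delta n$.

\smallskip\noindent\emph{Caps.}
For an object $X$, let $F_X$ be the square-free part of the product of its nonzero defining polynomials. Its
boundary $\bd X$ in $\reals^e$ lies in $Z(F_X)$. Let $\rim(X)$ be the union of the set $\{F_X=0,\ \nabla F_X=0\}$
and the frontier of $Z(F_X)\setminus\bd X$. It has dimension at most $e-2$, and its complexity is bounded in
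terms of $b$ and $e$. If $\rim(X)$ misses $\sigma$, then $F_X$ is regular in $\sigma$, and $\bd X\cap\sigma$ is a
union of pieces of $F_X$. We call them the pieces of $X$.

Let $\Delta\subseteq\overline\sigma$ be an anchor. Call $X$ \emph{eligible} at $(\sigma,\Delta)$ if $X$ misses
$\Delta$ and $\rim(X)$ misses $\sigma$. Let $P$ be a piece of such an object; note that $\overline P\subseteq X$.
Since $\overline\sigma$ is homeomorphic to a closed simplex, each point of $\Delta$ has a neighborhood that misses
$P$ and meets $\sigma$ in a nonempty connected set. This set lies in one side of $P$. As $\Delta$ is connected, we
get the same side for all its points. We call it the \emph{near side} of $P$, and call the other side a
\emph{cap} of $X$.

If $P$ and $P'$ are disjoint pieces of eligible objects, then their caps are nested or disjoint. To see this,
let $U$ be the side of $P$ that does not contain $P'$, and let $U'$ be the side of $P'$ that does not contain $P$.
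The connected set $U\cup P$ misses $P'$, so it misses $U'$. Hence each of $U,U'$ lies in the side opposite to the
other. If both are caps, the caps are disjoint. If exactly one is a cap, the caps are nested. They cannot both be
near sides, since near sides share the points of $\sigma$ close to a point of $\Delta$.

\smallskip\noindent\emph{Guards and lists.}
Let $\eta>0$ be a small constant, also fixed below. For each $(\sigma,\Delta)$, and each cap $C$ of an eligible
object, consider the range of all eligible objects that have a cap containing $C$. For each $(\sigma,\Delta)$, we
add to the guards an $\eta$-net of $\X$ for these ranges, using (P3). This completes the definition of $R$.

An eligible object is \emph{exposed} at $(\sigma,\Delta)$ if it has a cap that is not contained in any cap of an
eligible guard. Such a cap is contained in caps of fewer than $\eta n$ objects of $\X$. We let $L_\tau$ consist of the
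objects whose rim meets $\tau$, and of those that are exposed at some $(\sigma,\Delta)$ with $\sigma\subseteq\tau$.

\smallskip\noindent\emph{Proof of (a).}
Let $V$ be a component of some $\sigma\setminus\bigcup R$ that lies in $\Zone(R)$. There is a point
$a\in\overline V\cap H'$ that lies in no guard. Indeed, this is clear if $V$ meets $H$. Otherwise the open set $V$ is
a proper subset of a component of $B\setminus\bigcup R$, so it has a frontier point $a$ in that component, and
$a\in\bd\sigma$. The anchor $\Delta$ that contains $a$ has not been discarded. We assign $V$ to $\Delta$, and let
$G_\Delta$ be the union of the components assigned to $\Delta$.

Let $X$ be an object that meets $V$, and let $\tau\supseteq\sigma$. Suppose that $X\notin L_\Delta$ and that $\rim(X)$
misses $\tau$. Then $X$ is eligible. It is closed and does not contain $a$, so it does not contain $V$. Hence the
connected open set $V$ meets a piece $P$ of $X$, and therefore also the cap of $P$. On the other hand, $V$ misses every
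guard and has $a$ in its closure, so it lies in the near side of every piece of every eligible guard. Thus the cap of
$P$ is not contained in a cap of a guard, and $X\in L_\tau$.

\smallskip\noindent\emph{Proof of (b).}
If $Y$ avoids the guards, then each component of each $Y\cap\sigma$ lies in one component of
$\sigma\setminus\bigcup R$. So $Y$ meets at most $k$ regions, where $k$ is bounded in terms of $b,e,D$, independently of
$\mu$ and $\eta$. The two sums in (b) are at most $\mu$ times the number of simplices, and at most $k\mu^\eps$,
respectively. We fix $\mu$ so that both are at most $\theta'$.

\smallskip\noindent\emph{Proof of (c).}
By (P1), the rims contribute $O(D^{e-2}n)$ to the sum. Let $M=O(D^e)$ bound the number of cells. For each $X\in\X$, and
each cell $\tau$ in which $X$ is exposed, choose one pair $(\sigma,\Delta)$ and one cap that witness this. The
\emph{type} of $X$ is the partial map $\tau\mapsto(\sigma,\Delta)$. The number of types is at most some bounded $T$ that
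does not depend on $\eta$. Take $K$ from Lemma~\ref{lem:key}, for the degree of the polynomials $F_X$ and the complexity of
the simplices, and fix
\[
\eta=\frac1{3MKTD^2}.
\]
If $\eta n\le1$, no object of $\X$ is exposed, since each cap contains itself. Assume then that $\eta n>1$.

The types that have fewer than $n/(TD^2)$ objects account for at most $n/D^2$ objects. They contribute at most
$Mn/D^2=O(D^{e-2}n)$ to the sum. Consider a type with $n'\ge n/(TD^2)$ objects. Join two of them by an edge if, in some
cell, the chosen cap of one contains the chosen cap of the other. This graph has at most $n'M\eta n$ edges. By Tur\'an's
theorem it has an independent set of size at least $n'/(3M\eta n)\ge K$.

For two objects of this set, in each cell of the type, the chosen caps are not nested. So the corresponding pieces are
distinct, and either they intersect or their caps are disjoint. Lemma~\ref{lem:key} shows that the type involves at most
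$C_0D^{e-2}$ cells. Summing over the objects gives (c).
\end{proof}

\subsection{Constructing a scheme}\label{sec:scheme}

We now prove Proposition~\ref{prop:scheme}. Lemma~\ref{lem:fixed} bounds only the average size of the lists $L_\tau$, and
the exposed objects depend on $f$, so we cannot choose $f$ to spread them evenly. Instead, we use several polynomials,
and arrange that every point has a short list for at least one of them.

We prove existence by induction on $e$, for all $b$, $H$ and $\theta$. For $e=0$ we take a single index, in $I$, with region
$B$ and a small weight. If $\X^c$ has a nonempty object, we make it a guard, and use the empty list. Otherwise we use the
list of all nonempty objects. Assume now that $e\ge1$.

\paragraph{Finitely many points.}
Let $W\subset B$ be finite. We first construct a bounded scheme in which (S1) is required only for $z\in W$. Its bounds will
not depend on $W$.

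Let $D$ be a large constant and $\theta'$ a small one, to be chosen in this order. For each nonzero $f$ of degree at most $D$,
fix a triangulation, and fix the output of Lemma~\ref{lem:fixed} for each color. Call a cell $\tau$ of $f$ \emph{light} if
$|\X^c\cap L^c_\tau|\le C_2|\X^c|/D^2$ for both colors. By Lemma~\ref{lem:fixed}(c), at most $2C_1D^e/C_2$ cells are not light.
Call a point \emph{good} for $f$ if it lies in $Z(f)$ or in a light cell.

For any weights on $W$, (P2) gives an $f$ each of whose cells has an $O(D^{-e})$ fraction of the weight. If $C_2$ is a large
enough constant, independent of $D$, at least half of the weight is good for this $f$. By the minimax theorem, there is a
finitely supported distribution on polynomials under which each point of $W$ is good with probability at least $1/2$.

Given $2m$ polynomials, the subset of them for which a point is good is constant on each connected component of a sign
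condition. So there are at most $O(mD)^e$ such subsets~\cite{BPR}. By the double sampling argument in the proof of the
$\eps$-net theorem~\cite{Mat}, the probability that $m$ random polynomials leave some point of $W$ good for none of them is at
most $O(mD)^e\,2^{-m/4}$. Hence there are $m=O(\log D)$ polynomials $f_1,\ldots,f_m$ such that each point of $W$ is good for
one of them. Our scheme is the union of the following parts, over all $f\in\{f_1,\ldots,f_m\}$.
\begin{description}
\item[(i)] Each light cell $\tau$ of $f$ gives an index in $I$, with region $\tau\cap B$, lists $L_\tau^1,L_\tau^2$, and weight
$C_2/D^2$.
\item[(ii)] The guards of color $c$ from Lemma~\ref{lem:fixed} are put in $R^c$, and the triples
$(G_\Delta,L_\Delta,\lambda_\Delta)$ give indices in $A^c$.
\item[(iii)] Each closed simplex $\rho$ of dimension less than $e$ contributes a $\theta'$-scheme for the objects $X\cap\rho$,
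with $H=\rho$. It exists by induction, with a larger $b$, after mapping $\rho$ homeomorphically onto a cube. We pull its guards,
regions and lists back.
\end{description}

Property (S4) is immediate. For (S1), let $z\in W$ be good for $f$. If $z$ lies in an open $e$-simplex for $f$, then it lies in a
light cell, and Lemma~\ref{lem:fixed}(a) applies. Otherwise $z$ lies in a simplex $\rho$ of part (iii). The zone within $\rho$
consists of all the points of $\rho$ outside its guards, so the scheme of $\rho$ applies. In both cases we use the fact that the
additional guards only shrink the zone.

By (P1), part (i) contributes
\[
O(mD^e)\cdot(C_2/D^2)^{d/2+\eps}\qquad\text{and}\qquad O(mD)\cdot(C_2/D^2)^{1/2+\eps}
\]
to the sums over $I$ in (S2) and (S3), respectively. Both are $O(D^{-2\eps}\log D)$, and we choose $D$ so that they are at most
$\theta/2$. Each of the other parts contributes at most $\theta'$ to each sum, and their number is bounded in terms of $D$. A small
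enough $\theta'$ thus gives (S2) and (S3).

\paragraph{All the points.}
We pass to a limit in $W$. Take an ultrafilter $\U$ on the finite subsets of $B$ that contains $\{W\mid z\in W\}$ for each $z\in B$.
We say that a statement holds for \emph{most} $W$ if it holds on a member of $\U$. There are only finitely many possibilities for the
guards, the index sets, the weights, and the shapes of the defining formulas, so these are the same for most $W$. Define the limit of
a region or a list to consist of the elements that belong to it for most $W$.

The limits are semi-algebraic, of bounded complexity. This is a known fact (see~\cite{vdD2}), and it has a short proof. Limits commute
with Boolean operations, so it suffices to determine, for polynomials $g_W$ of bounded degree, the sign that $g_W(x)$ has for most $W$.
View $g_W$ as a linear form in the vector of monomials of $x$. If $g_W=0$ for most $W$, the sign is zero. Otherwise scale each $g_W$ to
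unit norm, and let $g\ne0$ be the limit along $\U$. Where $g\ne0$, the sign is that of $g$. On the kernel of $g$ we repeat the argument
with the restricted forms. After a bounded number of steps, the sign is expressed by a bounded number of polynomials of the same degree.

Properties (S2) and (S4) clearly hold in the limit. If $Y$ meets several limit regions, then it meets all the corresponding regions, at
the same points, for most $W$; this gives (S3). Finally, fix $z\in B$. For most $W$ we have $z\in W$, and the same index $i$ serves $z$
in (S1). For each object that contains $z$, one of the finitely many alternatives in (S1) then holds for most $W$, and so holds in the
limit. This completes the induction.

\paragraph{Computing the scheme.}
Consider the bounds that we have obtained for $\theta_0$-schemes, where $\theta_0=2^{-d-1}\min(\theta,1)$, and let $\lambda_0$ be the
smallest possible weight. From each nonempty color, draw a random sample of constant size. By (P3), with constant probability both
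samples are $\lambda_0$-approximations with respect to all lists of the relevant complexity. The samples have a bounded
$\theta_0$-scheme. For each of the boundedly many choices of guards, weights and formulas, (S1)--(S4) form a first-order condition, of
bounded size, on the coefficients. We can therefore find such a scheme in constant time.

Properties (S1)--(S3) do not involve the input, except for the guards. We double all the weights, which turns the scheme into a
$\theta$-scheme for the samples. If the samples are $\lambda_0$-approximations, (S4) now holds for the full collections. We check this in
linear time, and repeat if it fails. This proves Proposition~\ref{prop:scheme}, and with it Theorem~\ref{thm:main}.

\section{Other applications}\label{sec:other}

In this section the objects lie in the interior of $B$. We use the following case of Alexander duality: if a compact semi-algebraic set
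in $\reals^d$ has trivial cohomology in dimension $d-1$, then its complement is connected. For a collection with such a union, and for
$H=\bd B$, the zone is the entire complement of the union in $B$.

\subsection{Rays with arbitrary origins}\label{sec:origin}

A \emph{mesh} is a collection of semi-algebraically embedded closed $(d-1)$-balls of constant complexity, called \emph{facets}, in which
the relative interior of each facet misses all the other facets. For example, the faces of a curved triangulation of the boundaries of
disjoint solids form a mesh. A mesh may enclose many cells.

\begin{corollary}\label{cor:mesh}
If the objects are pairwise disjoint, or form a mesh, then the bounds of Theorem~\ref{thm:main} hold for all rays that start outside the
objects.
\end{corollary}

\begin{proof}
We split the objects into a constant number of collections, each with a connected complement. We build a structure for each, with
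$H=\bd B$, and return the earliest of their answers.

If the objects are disjoint, triangulate each of them, and put its $k$-th closed simplex in the $k$-th collection. Each collection
consists of disjoint contractible sets. For a mesh, split each facet into a closed inner ball and a closed collar. The inner balls are
pairwise disjoint. The collars meet only at the boundaries of the facets, so their union deformation retracts onto the union of these
boundaries, which has dimension at most $d-2$. In all these cases the complement is connected.
\end{proof}

\subsection{Collision of two bodies}\label{sec:collide}

From now on $d=3$. Here both colliding objects may be two- or three-dimensional, and we use both colors of a scheme. Let $\X^1$ and $\X^2$
satisfy the following condition, for $c=1,2$.
\begin{description}
\item[(Z)] If $R\subseteq\X^c$, and some object of the other color is not contained in $\Zone(R)$, then some object of $R$ meets some object
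of the other color.
\end{description}

\begin{lemma}\label{lem:collide}
If (Z) holds, $|\X^1|=n$ and $|\X^2|=m$, then one can find an intersecting pair in $\X^1\times\X^2$, or determine that there is none, in
$O((n\sqrt m+m\sqrt n)(nm)^\eps)$ expected time.
\end{lemma}

\begin{proof}
A subproblem consists of a subcollection of each color, and it is discarded if one of them is empty. We compute a scheme for it, and test
whether each of its objects lies in the zone of the guards of the other color. If a test fails, then by (Z) one of the guards meets an object
of the original input. We find this pair by a linear scan, and stop the whole algorithm.

Otherwise we recurse. For each $i\in I$ we form the subproblem of the objects in $L_i^1$ and $L_i^2$. For each $j\in A^c$ we form the
subproblem of the objects of color $c$ in $L_j^c$, and of the objects of the other color that meet $G_j$. If two objects of different colors
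share a point $z$, then $z$ lies in both zones, and by (S1) the two objects stay together in some subproblem. The product of the two sizes is
at least halved in each step. So an intersecting pair cannot survive indefinitely, and some test must eventually fail.

Put $\Psi(n,m)=(n\sqrt m+m\sqrt n)(nm)^\eps$. A subproblem of sizes $n,m$ takes $O(n+m)$ expected time, apart from the recursion. By (S2), its
subproblems indexed by $I$ have total $\Psi$-value at most $\sum_i\lambda_i^{3/2+2\eps}\Psi(n,m)\le\theta\Psi(n,m)$. The subproblem of $j\in A^1$
has sizes at most $\lambda_jn$ and $m_j$, for some $m_j\le m$. The objects of color $2$ avoid $R^1$, so (S3) gives
$\sum_j\lambda_j^\eps m_j\le\theta m$. Using the Cauchy--Schwarz inequality and (S2), we get
\[
\sum_{j\in A^1}\lambda_j^{1+\eps}\sqrt{m_j}\le\Bigl(\sum_j\lambda_j^{2+\eps}\Bigr)^{1/2}\Bigl(\sum_j\lambda_j^\eps m_j\Bigr)^{1/2}\le\theta\sqrt m,
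\qquad\sum_{j\in A^1}\lambda_j^{1/2+\eps}m_j\le\theta m .
\]
Hence these subproblems also have total $\Psi$-value at most $\theta\Psi(n,m)$, and the same holds for $A^2$. Since $3\theta<1$, the total
expected time is $O(\Psi(n,m))$.
\end{proof}

Suppose that each of $\bigcup\X^1$ and $\bigcup\X^2$ is connected, and let $H$ consist of one point from each. If one union avoids a
subcollection $R$ of the other color, then it lies in $\Zone(R)$. So (Z) holds, and we obtain:

\begin{theorem}\label{thm:collide}
Let two connected bodies in $\reals^3$ be given as unions of $n$ and $m$ compact semi-algebraic sets of constant complexity, which may overlap.
For any $\eps>0$, one can decide whether the bodies meet in $O((n\sqrt m+m\sqrt n)(nm)^\eps)$ expected time.
\end{theorem}

\subsection{Detecting an intersection}

Given $n$ objects, split them into two halves, and test each half recursively. If no intersection is found, each half consists of disjoint
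objects. As in the proof of Corollary~\ref{cor:mesh}, we split each half into a constant number of collections of disjoint closed topological
balls. Every subcollection of such a collection has a connected complement. So (Z) holds, with $H=\bd B$, for any pair of collections, one from
each half. We apply Lemma~\ref{lem:collide} to all these pairs. The expected time satisfies $T(n)=2T(n/2)+O(n^{3/2+2\eps})$. After rescaling
$\eps$, we conclude:

\begin{theorem}\label{thm:detect}
Given $n$ compact semi-algebraic sets of constant complexity in $\reals^3$, and any $\eps>0$, one can find two of them that intersect, or
determine that they are pairwise disjoint, in $O(n^{3/2+\eps})$ expected time.
\end{theorem}

\subsection{Relation to Hopcroft's problem}

Hopcroft's problem in $\reals^3$ asks whether one of $n$ points lies on one of $n$ planes. The best known bound for it is about
$n^{3/2}$~\cite{CZ}. The following reduction is probably folklore. A point $(x_0,y_0,z_0)$ lies on the plane $z=\alpha x+\beta y+\kappa$ if and
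only if the lines
\[
\{(t,\ \beta,\ \alpha t+\kappa)\mid t\in\reals\}\qquad\text{and}\qquad\{(x_0,\ t,\ z_0-ty_0)\mid t\in\reals\}
\]
meet. Clip the lines of the first kind to long segments, and shoot along those of the second kind. Segments do not separate space, so these
queries are covered by Theorem~\ref{thm:main}. Hence, answering $n$ such queries amid $n$ objects in $O(n^{3/2-\delta})$ total time, for some
$\delta>0$, would solve Hopcroft's problem within the same time.

\section{Conclusion}

For rays that travel in one zone, and for detecting collisions, arbitrary algebraic shapes in 3-space admit the exponents that were known for
straight rays and triangles. The constants in our bounds are enormous, since they pass through Ramsey's theorem and quantifier elimination.

The main question left open is whether the restriction to a zone can be dropped for intersecting objects. Taking very short rays shows that
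this would require deciding whether a query point lies on one of $n$ algebraic surfaces in $\reals^3$, with $O^*(n^{3/2})$ storage and
$O^*(n^{1/2})$ query time. Our method does not achieve this, since it relies on most surfaces being hidden.

For the same reason, the method finds the first hit, but does not count all the hits. It would be interesting to support counting queries within
the same bounds. Finally, for storage $s<n^{3/2}$ our query time is $O^*(n^2/s)$, whereas for triangles it is $O^*(n^{5/4}/s^{1/2})$~\cite{ES}. How
much of this gap is due to the additional parameters of curved objects?

\end{document}
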